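# A short solution of the Hurewicz problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsaban and Zdomskyy gave the first explicit ZFC construction of a Menger set of reals that is not Hurewicz. We obtain such a set, of cardinality $\mathfrak d$, by replacing most values of each member of a dominating family with $0$ and adding the eventually zero sequences. The proof takes half a page and needs no lemmas. We also give an elementary proof of the general semifilter form of their theorem, under a weaker hypothesis. Finally, we construct a non-Hurewicz set with all finite powers Menger, without a case distinction.

## 1. Known results and new results

A space is *Menger* if, for every sequence of open covers $\mathcal U_n$, there are finite $\mathcal V_n\subseteq\mathcal U_n$ such that every point lies in $\bigcup\mathcal V_n$ for some $n$. It is *Hurewicz* if "some $n$" can be replaced by "all but finitely many $n$".

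For $f,g\in\mathbb N^{\mathbb N}$, let $[f\le g]=\{n:f(n)\le g(n)\}$. Write $f\le g$ if this set is $\mathbb N$, and $f\le^*g$ if it is cofinite. *Bounded* and *dominating* refer to $\le^*$, and $\mathfrak d$ is the least size of a dominating family. Every continuous image of a Hurewicz space in $\mathbb N^{\mathbb N}$ is bounded: for the $n$th cover, partition the space by the $n$th coordinate of the image.

### Previous work

Hurewicz [7] asked whether there is a Menger set of reals that is not Hurewicz. A theorem of Chaber and Pol [4] gives one, with all finite powers Menger. It uses different examples for $\mathfrak b<\mathfrak d$ and $\mathfrak b=\mathfrak d$, where $\mathfrak b$ is the least size of an unbounded family.

The main theorem of Tsaban and Zdomskyy [11, Theorem 3.9] gives a single construction, of cardinality $\mathfrak d$, and applies to a class of semifilters. The simplest earlier proof I know of is Tsaban's streamlined treatment of the Menger case [10, §5]. It is still the starting point of the recent work [1, §4].

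These two proofs work in $P(\mathbb N)$. For each $\alpha<\mathfrak d$ they find a set sparse enough to escape $|\alpha|$ given functions, whose complement is sparse enough to escape one more. The first requirement gives the Menger property. The second gives an unbounded image under complementation. The work lies in meeting both requirements at once.

### What is new

We give the two tasks to separate data. The *positions* of the nonzero terms of a sequence give the Menger property, and their *values* give unboundedness.

Let $Q$ be the countable set of eventually zero sequences.

**Theorem A.** *There is an unbounded Menger set $X\subseteq\mathbb N^{\mathbb N}$ of cardinality $\mathfrak d$. In particular, $X$ is not Hurewicz. Moreover, $Q\subseteq X$, and $|X\setminus U|<\mathfrak d$ for every open $U\supseteq Q$.*

The existence of such a Menger non-Hurewicz set is the known result; the proof is new. It needs no two-sided selection lemma, no complementation and no scale. The points are chosen independently of one another. Section 2 alone is a complete explicit solution of the Hurewicz problem.

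To state the general theorem, identify each infinite $a\subseteq\mathbb N$ with its increasing enumeration $a(0)<a(1)<\cdots$. Give $P(\mathbb N)$ the Cantor topology, and let $\mathrm{Fin}$ be the family of finite sets. The following definitions are from [11].

- A *semifilter* $\mathcal F$ is a nonempty family of infinite subsets of $\mathbb N$ closed under supersets and finite modifications.
- $f\le_{\mathcal F}g$ means $[f\le g]\in\mathcal F$, and $\mathfrak b(\mathcal F)$ is the least size of a $\le_{\mathcal F}$-unbounded family.
- A space satisfies $\mathbf B(\mathcal F)$ if all its continuous images in $\mathbb N^{\mathbb N}$ are $\le_{\mathcal F}$-bounded.
- A *cofinal $\mathfrak b(\mathcal F)$-scale* is a family $\{a_\alpha:\alpha<\mathfrak b(\mathcal F)\}$ of infinite sets such that $a_\beta\le_{\mathcal F}a_\alpha$ for $\beta<\alpha$, and each $g$ satisfies $g\le_{\mathcal F}a_\alpha$ for all large enough $\alpha$.
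- $\mathcal F$ is *nonmeager-bounding* if every family of fewer than $\mathfrak b(\mathcal F)$ functions has a nonmeager set of $\le_{\mathcal F}$-bounds in the space of strictly increasing functions.

**Theorem B.** *Let $\mathcal F$ be a semifilter with $\mathfrak b(\mathcal F)=\mathfrak d$ that is nonmeager-bounding, or merely nonmeager. Then there is a cofinal $\mathfrak b(\mathcal F)$-scale $S$ such that $S\cup\mathrm{Fin}$ satisfies $\mathbf B(\mathcal F)$ and is not Hurewicz.*

The nonmeager-bounding case is exactly [11, Theorem 3.9]. To verify that hypothesis, [11, 3.2–3.7] uses analytic sets, the topological zero-one law, Talagrand's theorem, ultrafilters and coherence. One elementary lemma replaces all of this here. Arbitrary nonmeager semifilters were previously covered under extra assumptions such as $\mathfrak b=\mathfrak d$ or $\mathfrak u<\mathfrak g$ ([11, Remark 3.8]; see also [8, §4]).

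The idea behind Theorem A also handles finite powers.

**Theorem C.** *There is an ideal $I\subseteq P(\mathbb N)$ that is not Hurewicz and has all finite powers Menger.*

Earlier constructions for finite powers split into cases or assume a hypothesis such as the regularity of $\mathfrak d$ ([4], [6], [11, §4]). The concluding section of [11] asks whether such dichotomies can be eliminated. Our proof uses one construction and one verification in every model of ZFC. It is not needed for Theorems A and B.

### Conventions

Fix positive, strictly increasing functions $d_\alpha$, $\alpha<\mathfrak d$, such that every $f\in\mathbb N^{\mathbb N}$ satisfies $f\le d_\alpha$ for some $\alpha$. To get them, take a dominating family of strictly increasing functions and add every positive constant to each member. The definition of $\mathfrak d$ gives:

> $(*)$ Given fewer than $\mathfrak d$ functions, there is a strictly increasing function that exceeds each of them infinitely often.

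## 2. Proof of Theorem A

Enumerate $Q=\{q_n:n\in\mathbb N\}$, and let
$$U_\beta=\{x\in\mathbb N^{\mathbb N}:\text{for some }n,\ x\text{ agrees with }q_n\text{ on the first }d_\beta(n)\text{ coordinates}\}.$$
Each $U_\beta$ is open and contains $Q$. By the choice of the $d_\beta$, every open set containing $Q$ contains some $U_\beta$.

**The set.** Fix $\alpha<\mathfrak d$. For each $\beta\le\alpha$, the set
$$C_\beta=\Big(\prod_n\{0,d_\alpha(n)\}\Big)\setminus U_\beta$$
is compact and disjoint from $Q$. The position of the $k$th nonzero term is therefore a continuous function on $C_\beta$, and is bounded there by some number $g_\beta(k)$. By $(*)$, choose an infinite set $A_\alpha$ whose enumeration exceeds each $g_\beta$, $\beta\le\alpha$, somewhere. Put
$$x_\alpha(n)=\begin{cases}d_\alpha(n)&n\in A_\alpha,\\ 0&n\notin A_\alpha.\end{cases}$$
Then $x_\alpha$ lies in the product but in no $C_\beta$, so
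$$x_\alpha\in U_\beta\quad\text{for all }\beta\le\alpha.\tag{1}$$
Let $X=Q\cup\{x_\alpha:\alpha<\mathfrak d\}$. By (1), every open set containing $Q$ omits fewer than $\mathfrak d$ points of $X$.

**$X$ is unbounded.** Given $g$, take $\alpha$ with $g+1\le d_\alpha$. Then $x_\alpha$ exceeds $g$ on the infinite set $A_\alpha$.

**$X$ is Menger.** Let $\mathcal U_n$ be open covers of $X$. We may assume that $\mathcal U_n=\{V^n_m:m\in\mathbb N\}$ and $q_n\in V^n_0$. Fewer than $\mathfrak d$ points of $X$ lie outside $\bigcup_nV^n_0$. For each such point $x$, choose $f_x$ with $x\in V^n_{f_x(n)}$ for all $n$. By $(*)$, some $g$ exceeds every $f_x$ somewhere. The finite families $\{V^n_m:m\le g(n)\}$ together cover $X$.

**$|X|=\mathfrak d$.** For $x\in X\setminus Q$, let $\hat x(n)$ be the first nonzero value of $x$ at a position $\ge n$. Since $\hat x_\alpha\ge d_\alpha$, these functions form a dominating family. Hence $|X|\ge\mathfrak d$, and the reverse inequality is clear. ∎

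The passage from (1) to the Menger property is the classical argument for concentrated sets, due to Sierpiński and to Fremlin and Miller [5]. Concentration also gives the stronger property $\mathsf S_1(\Gamma,\mathrm O)$ and the absence of perfect subsets [10, §1], just as for the earlier examples.

## 3. Proof of Theorem B

Apart from $\mathfrak b(\mathcal F)=\mathfrak d$, we use only the following property of $\mathcal F$.

> (G) For every $h\in\mathbb N^{\mathbb N}$, some $B\in\mathcal F$ is disjoint from infinitely many of the intervals $[n,n+h(n)]$.

If $\mathcal F$ is nonmeager, (G) holds because the sets disjoint from infinitely many of these intervals form a dense $G_\delta$ in $P(\mathbb N)$.

Suppose $\mathcal F$ is nonmeager-bounding. The strictly increasing $g$ with $g(k)<2k$ throughout infinitely many of these intervals form a $G_\delta$ set. This set is dense, since a finite increasing sequence can be continued in steps of $1$. So it contains a $\le_{\mathcal F}$-bound $g$ of the function $k\mapsto2k$, and $B=\{k:2k\le g(k)\}$ witnesses (G).

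Write $a^c=\mathbb N\setminus a$. If $a^c$ is infinite, then $a^c(m)\ge m$ and $a^c(m)\notin a$. Hence, for $l\ge m$,
$$[m,l]\subseteq a\ \Longrightarrow\ a^c(m)>l.\tag{2}$$

**Lemma 1.** *Let $Y\subseteq\mathbb N^{\mathbb N}$ have size less than $\mathfrak d$, and let $u\in\mathbb N^{\mathbb N}$. There is an infinite, coinfinite set $a$ such that $y\le_{\mathcal F}a$ for all $y\in Y$, and $a^c\not\le^*u$.*

*Proof.* We take a bound for $Y$ and flatten it on intervals where it is not needed.

We may assume that $Y$ consists of nondecreasing functions and is closed under pairwise maxima. Since $|Y|<\mathfrak b(\mathcal F)$, it has a strictly increasing $\le_{\mathcal F}$-bound $f$ with even values. If $Y$ is bounded, choose $f$ to be a $\le^*$-bound. Let $L_n=[n,n+u(f(n))]$.

There is a set $B$, disjoint from infinitely many $L_n$, such that
$$B\cap[y\le f]\in\mathcal F\quad\text{for all }y\in Y.\tag{3}$$
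If $Y$ is bounded, take $B$ from (G). Otherwise, some $z\in Y$ has $z(n)>f(\max L_n)$ for infinitely many $n$. By monotonicity, $B=[z\le f]$ is disjoint from these $L_n$, and $B\cap[y\le f]=[\max(y,z)\le f]\in\mathcal F$.

Choose an infinite set $E$ of positive integers such that the intervals $L_n$, $n\in E$, are disjoint from $B$ and from one another. Define
$$a(k)=\begin{cases}f(n)+k-n&\text{if }k\in L_n\text{ and }n\in E,\\ f(k)&\text{otherwise.}\end{cases}$$
Then $a\le f$, and $a$ is strictly increasing. Since $a=f$ on $B$, (3) gives $y\le_{\mathcal F}a$ for all $y\in Y$.

Let $n\in E$ and $m=f(n)$. Since $a(n-1)\le m-2$ and $a(n)=m$, the set $a$ omits $m-1$. Thus $a$ is coinfinite. Also $[m,m+u(m)]\subseteq a$, so $a^c(m)>u(m)$ by (2). ∎

The next lemma is due to Bartoszyński and Shelah [2]; see also [3]. We give a short proof.

**Lemma 2.** *Let $\mathrm{Fin}\subseteq X\subseteq P(\mathbb N)$, and let $\Psi:X\to\mathbb N^{\mathbb N}$ be continuous. There is $g$ such that $[g\le x]\subseteq[\Psi(x)\le g]$ for all infinite $x\in X$.*

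*Proof.* Fix $n$. The set $C=\{x:|x|\le n\}$ is a compact subset of $X$, so $\Psi(x)(n)$ has a bound $M$ on $C$. Choose an open $W\supseteq C$ such that this bound holds on $W\cap X$. The compact sets $\{x:|x\cap[0,m)|\le n\}$ decrease to $C$, so for some $m\ge M$ the $m$th one lies in $W$. Put $g(n)=m$. If $x\in X$ and $x(n)\ge m$, then $x\in W$, so $\Psi(x)(n)\le m$. ∎

*Proof of Theorem B.* For $\alpha<\mathfrak d$, recursively let $a_\alpha$ be given by Lemma 1 with
$$Y=\{d_\beta,\ a_\beta+1:\beta<\alpha\},\qquad u=d_\alpha.$$
The $a_\alpha$ are distinct and form a cofinal $\mathfrak b(\mathcal F)$-scale $S$. Let $X=S\cup\mathrm{Fin}$.

The map $x\mapsto x^c$ sends $X$ continuously into $\mathbb N^{\mathbb N}$. Its image is unbounded, because $a_\alpha^c\not\le^*d_\alpha$ for every $\alpha$. So $X$ is not Hurewicz.

Let $\Psi:X\to\mathbb N^{\mathbb N}$ be continuous. Take $g$ from Lemma 2, and $\beta$ with $g\le d_\beta$. For $\alpha>\beta$ we have $g\le_{\mathcal F}a_\alpha$, and hence $\Psi(a_\alpha)\le_{\mathcal F}g$. Fewer than $\mathfrak b(\mathcal F)$ points of $X$ remain, so their images have a $\le_{\mathcal F}$-bound $g'$. Then $\max(g,g')$ is a $\le_{\mathcal F}$-bound of $\Psi[X]$. ∎

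**Remark.** Nonmeagerness cannot be dropped. By Talagrand's theorem [9], (G) fails for every meager semifilter, and for those $\mathbf B(\mathcal F)$ is the Hurewicz property [11, §2]. Neither fact is used above.

## 4. Proof of Theorem C

All ideals are assumed to contain $\mathrm{Fin}$. For $K,L\subseteq P(\mathbb N)$, write $K\vee L=\{x\cup y:x\in K,\ y\in L\}$. A *neighborhood* means an open subset of $P(\mathbb N)$ containing $\mathrm{Fin}$. We use three consequences of compactness.

**(a)** A compact family of infinite sets is $\le$-bounded. So every neighborhood contains one of the neighborhoods
$$W_\beta=P(\mathbb N)\setminus\{x:x\text{ is infinite and }x\le d_\beta\}.$$

**(b)** If $K$ is a compact subset of an ideal, and that ideal lies in an open set $O$, then $\{x:K\vee\{x\}\subseteq O\}$ is a neighborhood.

**(c)** A union of fewer than $\mathfrak d$ compact subsets of $P(\mathbb N)$ is Menger. Indeed, for each of these compact sets $K$, choose $f_K(n)$ so that the first $f_K(n)$ members of the $n$th (countable) cover suffice to cover $K$, and apply $(*)$.

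The following lemma is the analogue for ideals of the choice of $x_\alpha$ in Section 2.

**Lemma 3.** *Let $f$ be strictly increasing, and put $\varphi_f(A)=\bigcup_{n\in A}[n,f(n)]$. Given fewer than $\mathfrak d$ neighborhoods, there is a $\sigma$-compact ideal $J$, contained in all of them, such that every infinite set has an infinite subset $A$ with $\varphi_f(A)\in J$.*

*Proof.* The map $\varphi_f$ is continuous and preserves unions and finiteness. For each given neighborhood $V$, let
$$C_V=\{A:\text{some subset of }\varphi_f(A)\text{ lies outside }V\}.$$
This is a projection of a compact set, and it consists of infinite sets. So it is $\le$-bounded by some $g_V$. By $(*)$, choose $h$ such that, for each $V$, we have $h(n)>g_V(n^2)$ infinitely often.

Call $A$ *sparse* if there is $c\in\mathbb N$ with $|A\cap[0,h(n))|\le c(n+1)$ for all $n$. The sparse sets form a $\sigma$-compact ideal. Every infinite set has an infinite sparse subset, namely any infinite subset $A$ with $h\le A$. No member of $C_V$ is sparse, since it has more than $n^2$ elements below $h(n)$ for infinitely many $n$. Hence
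$$J=\{x:x\subseteq\varphi_f(A)\text{ for some sparse }A\}$$
is as required. ∎

**The ideal.** The bookkeeping follows Michael's technique, as used in [4]. Let $\kappa=\operatorname{cf}(\mathfrak d)$, and let $(\delta_i)_{i<\kappa}$ be an increasing sequence of nonzero ordinals cofinal in $\mathfrak d$. By $(*)$, choose a strictly increasing $f_i$ with $f_i\not\le^*d_\beta$ for all $\beta<\delta_i$. The family $\{f_i:i<\kappa\}$ is unbounded. In particular, $\kappa$ is uncountable.

We recursively choose $\sigma$-compact ideals $J_i$, $i<\kappa$. For finite $s\subseteq\kappa$, let $J_s=\bigvee_{i\in s}J_i$, with $J_\emptyset=\mathrm{Fin}$. Each $J_s$ is a $\sigma$-compact ideal. We maintain
$$J_s\subseteq W_\beta\quad\text{whenever }\beta<\delta_j\text{ for all }j\in s.\tag{4}$$

At stage $i$, consider each finite $s\subseteq i$ and each $\beta<\delta_{\min(s\cup\{i\})}$. Write $J_s$ as a countable union of compact sets $K$. By (4) and (b), each set $\{x:K\vee\{x\}\subseteq W_\beta\}$ is a neighborhood. Altogether there are fewer than $\mathfrak d$ of these neighborhoods. Apply Lemma 3 to them and to $f_i$ to obtain $J_i$. This preserves (4).

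Let $I=\bigcup_sJ_s$. By (4), $I\subseteq W_0$, so $\mathbb N\notin I$. Thus every member of the ideal $I$ is coinfinite.

**$I$ is not Hurewicz.** Given $g$, choose $i$ such that $\{n:g(n)<f_i(n)\}$ is infinite. This set has an infinite subset $A$ with $x=\varphi_{f_i}(A)\in I$. By (2), $x^c(n)>f_i(n)>g(n)$ for all $n\in A$. So the continuous image $\{x^c:x\in I\}$ is unbounded.

**$I$ is Menger.** For $i<\kappa$, the ideal $I_i=\bigcup_{s\subseteq i}J_s$ is a union of fewer than $\kappa$ compact sets. It is Menger by (c).

Given a sequence of covers of $I$ by open subsets of $P(\mathbb N)$, split it into infinitely many infinite subsequences. Put $i_0=0$. Given $i_m$, select finitely many sets from each cover in the $m$th subsequence so that the union $O_m$ of these sets contains $I_{i_m}$.

For each of the fewer than $\kappa$ compact pieces $K$ of $I_{i_m}$, (a) and (b) give $\beta$ with $K\vee W_\beta\subseteq O_m$. Since $\kappa=\operatorname{cf}(\mathfrak d)$, we can choose $i_{m+1}>i_m$ with $\delta_{i_{m+1}}$ above all these $\beta$. By (4),
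$$I_{i_m}\vee J_t\subseteq O_m\quad\text{for every finite }t\subseteq[i_{m+1},\kappa).$$
Every finite $s\subseteq\kappa$ is disjoint from some interval $[i_m,i_{m+1})$, and then $J_s\subseteq O_m$. So the selected sets cover $I$.

**Finite powers.** The Menger property is preserved by products with compact spaces and by continuous images. Since $I$ is an ideal, the map
$$(x,y_1,\dots,y_k)\mapsto(x\cap y_1,\dots,x\cap y_k)$$
sends $I\times P(\mathbb N)^k$ onto $I^k$. Hence $I^k$ is Menger. ∎

The ideal $I$ contains perfect sets, and when $\mathfrak d$ is singular it is a union of fewer than $\mathfrak d$ compact sets. Thus Theorem C removes the case distinction from the existence proof, but it does not give a concentrated example of size $\mathfrak d$ with Menger finite powers.
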